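\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,geometry,hyperref}
\setlist{itemsep=1pt,topsep=5pt,parsep=0pt}
\setlist[enumerate]{label={\rm(\arabic*)}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Def}[Theo]{Definition}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\T}{\mathscr{T}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
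\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tfl}{\T^b_{\rm fl}}
\newcommand{\kos}{/\!\!/\mathbf{r}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\modcat}[1]{{\sf mod}\mbox{-}{#1}}
\newcommand{\Modcat}[1]{{\sf Mod}\mbox{-}{#1}}
\newcommand{\projcat}[1]{{\sf proj}\mbox{-}{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Restrictions of compactly generated $t$-structures and silting correspondences over noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the $t$-structure induced by an arbitrary set of compact generators to restrict to the metric closure $\T_c^-$ of the compact objects, and to its bounded part $\T_c^b$. This removes the silting hypothesis from a theorem of Hu and Liu. We also show that neither of the two one-way implications in their theorem can be reversed. We then prove a representability theorem for homological functors on $\T_c^b$ which needs no strong generator. It yields the Koenig--Yang correspondences over every commutative noetherian ring, without an enhancement and without assuming that a silting object exists.
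\end{abstract}

\section{Introduction}

A $t$-structure \cite{BBD} singles out an abelian category inside a triangulated category, and a co-$t$-structure singles out an additive one. Both are easiest to construct when coproducts are available. In representation theory and algebraic geometry, however, they are mostly needed on small subcategories, such as bounded derived categories of finitely presented objects.

Neeman's theory of metrics \cite{N18,N26} produces these subcategories intrinsically. Let $\T$ be a triangulated category with coproducts. Every set $\G$ of compact generators induces a $t$-structure $t_\G=(\T^{\leq0},\T^{\geq0})$, and one puts
\[\T_c^-=\bigcap_{n\in\Z}(\T^c*\T^{\leq n}),\qquad \T_c^b=\T_c^-\cap\bigcup_{n\in\Z}\T^{\geq n}.\]
Hu and Liu \cite{HL} asked when $t_\G$ restricts to $\T_c^-$ or to $\T_c^b$, assuming that $\G$ is a silting subcategory of $\T^c$. They proved that restriction to $\T_c^-$ is equivalent to contravariant finiteness of $\G$. For $\T_c^b$ they obtained one sufficient and one necessary condition, which agree if $\T^c\subseteq\T_c^b$.

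Our first result answers both questions for every $\G$. We write $\cH$ for the heart of $t_\G$, which is a locally finitely presented Grothendieck category, and $H^n:\T\to\cH$ for the cohomology functors.

\begin{Theo}\label{theo-main}
Let $\T$ be a triangulated category with coproducts, and let $\G$ be any set of compact generators. Consider the following conditions.
\begin{enumerate}
\item[{\rm(i)}] $H^0(C)$ is finitely generated for all $C\in\T^c$.
\item[{\rm(ii)}] $H^0(X)$ is finitely generated for all $X\in\T_c^-$.
\item[{\rm(iii)}] $t_\G$ restricts to $\T_c^-$.
\item[{\rm(iii$'$)}] $\cH$ is locally coherent, and $H^n(G)$ is finitely presented for all $G\in\G$ and $n\in\Z$.
\item[{\rm(iv)}] $t_\G$ restricts to $\T_c^b$.
\item[{\rm(iv$'$)}] For each $X\in\T_c^b$ there is $f:S\to X$ with $S\in\T_c^b\cap\T^{\leq0}$ and $H^0(f)$ epic.
\item[{\rm(v)}] $H^0(X)$ is finitely generated for all $X\in\T_c^b$.
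\end{enumerate}
Then
\[{\rm(i)}\Leftrightarrow{\rm(ii)}\Leftrightarrow{\rm(iii)}\Leftrightarrow{\rm(iii')}\Rightarrow{\rm(iv)}\Leftrightarrow{\rm(iv')}\Rightarrow{\rm(v)},\]
and {\rm(i)} holds if and only if {\rm(v)} holds and $\T^c\subseteq\T^{\leq0}*\T_c^b$. Moreover:
\begin{enumerate}
\item Under {\rm(i)}, $\T_c^-$ consists of the bounded above objects with finitely presented cohomology. The restrictions of $t_\G$ to $\T_c^-$ and $\T_c^b$ are bounded above and bounded, respectively, and their common heart consists of the finitely presented objects of $\cH$.
\item Whether or not {\rm(i)} holds, $t_\G$ is induced by a silting subcategory of $\T^c$ if and only if $\bigcap_n\T^{\leq n}=0$ and $\T_c^-$ has a co-$t$-structure of the form $(\mathscr W,\T_c^-\cap\T^{\leq0})$. The silting subcategory is then the co-heart.
\item Neither ${\rm(iv)}\Rightarrow{\rm(iii)}$ nor ${\rm(v)}\Rightarrow{\rm(iv)}$ holds in general, even when $\G$ consists of one silting object with finite dimensional endomorphism algebra. In that situation {\rm(v)} can hold while $\T_c^b$ has no bounded $t$-structure at all.
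\end{enumerate}
\end{Theo}

For silting $\G$, the object $H^0(X)$ is finitely generated precisely when $X$ has a right $\add(\G)$-approximation. Thus (i)--(v) specialize to the five conditions of \cite[Theorem 1.1]{HL}. The equivalence of (iii) and (iii$'$) has close relatives for stable $\infty$-categories, due to Lurie \cite[\S7.2.4]{HA}, \cite[\S C.6]{SAG} and Rossanigo \cite[\S3.4]{Ros}. For derived categories of rings, the link between restriction and local coherence was studied in \cite{Sao,MZ}. Theorem \ref{theo-main} gives the following criterion, valid for every ring and every compact generator.

\begin{Coro}\label{coro-ring}
Let $\Lambda$ be a ring and $G$ a compact generator of $\D(\Modcat\Lambda)$. Then $t_G$ restricts to $\K^{-,b}(\projcat\Lambda)$ if and only if its heart is locally coherent and all cohomology objects of $G$ with respect to $t_G$ are finitely presented.
\end{Coro}

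We next determine which bounded $t$-structures on $\T_c^b$ are restrictions of silting $t$-structures. Let $R$ be a commutative noetherian ring. We work with $R$-linear categories which are \emph{locally finite, approximable and coherent} (Definition \ref{def-approx}). All three conditions hold if $\T^c$ has a silting object $G$ such that each $\Hom(G,G[n])$ is finitely generated over $R$. They also hold for $\D_{\rm qc}(X)$ when $X$ is a proper $R$-scheme.

An $R$-linear homological functor $F:\T_c^b\to\modcat R$ is \emph{finite} if, for each $X$, one has $F(X[n])=0$ for $|n|\gg0$. We call it \emph{bounded} if, for some $n$, it vanishes on all objects lying in $\T^{\leq-n}$ or in $\T^{\geq n}$. Bounded functors are finite.

\begin{Theo}\label{theo-rep}
Let $\T$ be locally finite, approximable and coherent over $R$. Then $C\mapsto\Hom(C,-)|_{\T_c^b}$ is an equivalence from $(\T^c)^{\rm op}$ to the category of bounded homological functors $\T_c^b\to\modcat R$. If $\T^c$ has a silting object, then every finite homological functor is bounded.
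\end{Theo}

Neeman \cite[Theorem 1.4]{N26} represents the finite functors under the strong generation hypothesis that $\T=\overline{\langle G'\rangle}_N$ for some $G'\in\T_c^b$. By Theorem \ref{theo-rep}, this hypothesis is unnecessary in the silting case. See \cite{Chen} for finite dimensional algebras, and \cite{CSZ} for related results over a field. We do not know whether finite functors are bounded when there is no silting object; this is not needed below.

Let $\Tfl$ consist of those $X\in\T_c^b$ for which $\Hom(C,X)$ has finite length over $R$ for all $C\in\T^c$. If $R$ is artinian, then $\Tfl=\T_c^b$.

\begin{Theo}\label{theo-ST}
Let $\T$ be locally finite, approximable and coherent over $R$. There are bijections, compatible with partial orders and mutations, between
\begin{enumerate}
\item silting objects of $\T^c$, up to additive closure;
\item bounded co-$t$-structures on $\T^c$;
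\item bounded $t$-structures on $\T_c^b$ whose heart has a projective generator.
\end{enumerate}
If $R$ is complete semilocal, for instance a field, one may add to this list
\begin{enumerate}[resume]
\item bounded $t$-structures on $\Tfl$ with a length heart having finitely many simple objects;
\item simple-minded collections in $\Tfl$, up to isomorphism and order.
\end{enumerate}
\end{Theo}

These correspondences originate with Koenig and Yang \cite{KY} for finite dimensional algebras, and were extended to dg algebras in \cite{KN,SY,F23}. Hu and Liu \cite[Theorem 1.3]{HL} proved them over a field, assuming a silting object and the strong generation hypothesis. Fushimi \cite{F26} obtained the bijection between (1) and (5) for non-positive dg algebras over a complete local noetherian base, by Koszul duality. Theorem \ref{theo-ST} contains these last two results. Its first part holds over every $R$. It needs no dg enhancement, so it applies to modules over connective ring spectra with finitely generated homotopy groups. It also does not presuppose a silting object. For instance, it gives the following corollary, whose geometric case extends a result of \cite{AMY} on projective schemes over a field.

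\begin{Coro}\label{coro-ST}
Let $\Lambda$ be a module-finite $R$-algebra and $X$ a proper $R$-scheme. A bounded $t$-structure on $\D^b(\modcat\Lambda)$ or on $\D^b({\sf coh}\,X)$ is induced by a perfect silting complex if and only if its heart has a projective generator.
\end{Coro}

Section 2 fixes notation and collects the results that we quote. Theorem \ref{theo-main} is proved in Section 3 and Theorem \ref{theo-rep} in Section 4. Section 5 contains the proof of Theorem \ref{theo-ST}, followed by examples on its hypotheses.

\section{Preliminaries}

\subsection{General convention}
Subcategories are full and closed under isomorphisms, and modules are right modules. The symbols $\add$, $\Add$ and $\thick$ have their usual meanings. We write $\sB*\sC$ for the class of objects $X$ admitting a triangle $B\to X\to C\to B[1]$ with $B\in\sB$ and $C\in\sC$. This operation is associative, and $\sB^{*l}$ denotes its $l$-th power. We often omit the last term of a triangle. The \emph{cocone} of $f$ is $\cone(f)[-1]$.

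A $t$-structure $t$ \emph{restricts} to a subcategory if that subcategory is stable under $\tau^{\leq0}$ and $\tau^{\geq1}$. Given a triangle $X\to Y\to Z$ with $X\in t^{\leq0}$, the octahedral axiom for $Y\to Z\to\tau^{\geq1}Z$ gives
\begin{equation}\label{eq-trunc}
\tau^{\geq1}Y\simeq\tau^{\geq1}Z\quad\text{and a triangle}\quad X\to\tau^{\leq0}Y\to\tau^{\leq0}Z.
\end{equation}
A \emph{projective generator} of an abelian category is a projective object $Q$ such that every object is a quotient of some $Q^n$.

\subsection{Compactly generated $t$-structures and completions}
Let $\T$ have coproducts and a set $\G$ of compact generators, so that $\T^c=\thick(\G)$. By \cite[Theorem A.1]{AJS}, there is a $t$-structure $t_\G=(\T_\G^{\leq0},\T_\G^{\geq0})$. Here $\T_\G^{\leq0}$ is the closure of $\bigcup_{i\geq0}\G[i]$ under coproducts and extensions, and $X\in\T_\G^{\geq0}$ if and only if $\Hom(\G,X[i])=0$ for $i<0$. We drop the subscript when $\G$ is fixed. Compact objects are bounded above, hence so are all objects of $\T_c^-$. If $G$ and $G'$ are single compact generators, then $\T_G^{\leq-n}\subseteq\T_{G'}^{\leq0}\subseteq\T_G^{\leq n}$ for some $n$. So they define the same $\T_c^-$ and $\T_c^b$.

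\begin{Theo}[{\cite[Theorem 8.31]{SS}, \cite[Theorem 3.0.1]{CHNS}}]\label{theo-heart}
The heart $\cH$ is a locally finitely presented Grothendieck category. Its finitely presented objects are the direct summands of the objects $H^0(S)$ with $S\in\T^c\cap\T^{\leq0}$.
\end{Theo}

In such a category the finitely generated objects are the quotients of the finitely presented ones. Finitely presented objects are closed under cokernels and extensions. The category is \emph{locally coherent} if they are also closed under kernels.

We say that $\sB\subseteq\T^c$ \emph{controls} $\sY\subseteq\T$ if every morphism from a compact object to an object of $\sY$ factors through an object of $\sB$. For example, $\add(Q)$ controls $\Add(Q)$ for compact $Q$. Control passes to direct summands of objects of $\sY$. The next lemma is standard (compare \cite[Lemma 1.8]{N21}).

\begin{Lem}\label{lem-control}
\begin{enumerate}
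\item If $\sB_i$ controls $\sY_i$ for $i=1,2$, then $\sB_1*\sB_2$ controls $\sY_1*\sY_2$.
\item $\T^c\cap\T^{\leq n}$ controls $\T^{\leq n}$.
\item $\T^{\leq n}*\T^c\subseteq\T^c*\T^{\leq n}$. Consequently $\T_c^-$ and $\T_c^b$ are triangulated subcategories.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Take a triangle $Y_1\to Y\to Y_2$ and $f:C\to Y$ with $C$ compact. Factor $C\to Y_2$ through some $C\to B_2$, with cocone $C_1$. Then $C_1\to Y$ lifts to $Y_1$, and the lift factors through some $C_1\to B_1$, with cocone $C_2$. As $f$ vanishes on $C_2$, it factors through $\cone(C_2\to C)\in\sB_1*\sB_2$.

(2) The objects controlled by $\T^c\cap\T^{\leq n}$ include the generators of $\T^{\leq n}$. They are closed under coproducts and, by (1), under extensions.

(3) Take a triangle $Y\to X\to C\to Y[1]$ with $Y\in\T^{\leq n}$ and $C$ compact. By (2), its last map factors through some $Z\in\T^c\cap\T^{\leq n-1}$. The cocone $C'\to C$ of $C\to Z$ lifts to $X$, and the cone of the lift is an extension of $Y$ and $Z$. This proves the inclusion. It shows that $\T^c*\T^{\leq n}$ is closed under extensions, and the last assertion follows.
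\end{proof}

\subsection{Silting subcategories, co-$t$-structures and simple-minded collections}
A subcategory $\M=\add(\M)$ of $\T^c$ is \emph{presilting} if $\Hom(\M,\M[n])=0$ for $n>0$, and \emph{silting} if also $\thick(\M)=\T^c$. An object $M$ is silting if $\add(M)$ is. For an interval $I$, let $\langle\M\rangle^I$ be the closure of $\bigcup_{i\in I}\M[-i]$ under extensions and summands.

A \emph{co-$t$-structure} is a pair $(c_{\geq0},c_{\leq0})$ of summand-closed subcategories, stable under $[-1]$ and $[1]$ respectively, such that $\Hom(c_{\geq0},c_{\leq0}[1])=0$ and every object lies in $c_{\geq0}*c_{\leq0}[1]$. Its co-heart is $c_{\geq0}\cap c_{\leq0}$.

A \emph{simple-minded collection} is a finite set $\{L_1,\dots,L_s\}$ which generates the ambient category as a thick subcategory, such that each $\End(L_i)$ is a division ring and $\Hom(L_i,L_j[n])=0$ whenever $n<0$, or $n=0$ and $i\neq j$.

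\begin{Lem}\label{lem-facts}
\begin{enumerate}
\item {\rm\cite{HKM,BR}} If $\M$ is silting, then $X\in\T_\M^{\leq0}$ if and only if $\Hom(\M,X[n])=0$ for $n>0$. The heart of $t_\M$ is equivalent to $\Modcat\M$, and $H^0(X)$ corresponds to $\Hom(-,X)|_\M$.
\item {\rm\cite{Bon,AI,MSSS}} The assignment $\M\mapsto(\langle\M\rangle^{[0,\infty)},\langle\M\rangle^{(-\infty,0]})$ is a bijection from silting subcategories to bounded co-$t$-structures on $\T^c$, with inverse given by the co-heart. If $\T$ has a single compact generator, every silting subcategory has the form $\add(M)$.
\item {\rm\cite{AI}} Write $M\geq M'$ if $\Hom(M,M'[n])=0$ for $n>0$. This is a partial order on silting objects up to additive closure. It corresponds to inclusion of the second halves of the co-$t$-structures.
\item {\rm\cite[Theorem 2.5]{Bonf}} In any triangulated category, taking simple objects is a bijection from bounded $t$-structures having a length heart with finitely many simple objects to simple-minded collections.
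\end{enumerate}
\end{Lem}

We order $t$-structures by inclusion of their first halves, and simple-minded collections via (4).

\section{Restrictions of $t$-structures and co-$t$-structures}

We begin with a criterion valid for every $t$-structure $t$ on every triangulated category. A \emph{cover} of $X$ is a morphism $f:S\to X$ with $S\in t^{\leq0}$ and $H^0(f)$ epic. We kill cohomology one degree at a time, as in \cite[\S3]{HL}, but use covers in place of silting approximations.

\begin{Prop}\label{prop-cover}
Let $\sC$ be a triangulated subcategory, and put $\overline\sC=\bigcap_n(\sC*t^{\leq n})$. Then $t$ restricts to $\overline\sC$ if and only if each $C\in\sC$ has a cover $S\to C$ with $S\in\sC$.
\end{Prop}
\begin{proof}
If $\tau^{\leq0}C\in\overline\sC$, choose $S\to\tau^{\leq0}C$ with $S\in\sC$ and cone in $t^{\leq-1}$. The composite $S\to C$ is a cover.

Conversely, assume that covers exist, and let $C_0=C\in\sC$. Given $C_n\in\sC$, shift a cover of $C_n[-n]$ to get a triangle $S_n\to C_n\to C_{n+1}$ with $S_n\in\sC\cap t^{\leq-n}$, whose first map is epic on $H^{-n}$. By induction $H^i(C_n)=0$ for $-n<i\leq0$, so $\tau^{\leq0}C_n\in t^{\leq-n}$. The cocone of $C\to C_n$ is an iterated extension of $S_0,\dots,S_{n-1}$, and hence lies in $\sC\cap t^{\leq0}$. By \eqref{eq-trunc},
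\[\tau^{\leq0}C\in\sC*t^{\leq-n},\qquad \tau^{\geq1}C\simeq\tau^{\geq1}C_n\in\sC*t^{\leq-n-1}.\]
So both truncations of $C$ lie in $\overline\sC$.

Now let $X\in\overline\sC$ and $n\geq1$. Choose a triangle $Y[-1]\to C\to X$ with $C\in\sC$ and $Y\in t^{\leq-n}$. By \eqref{eq-trunc}, we have $\tau^{\geq1}X\simeq\tau^{\geq1}C\in\overline\sC$ and $\tau^{\leq0}X\in\overline\sC*t^{\leq-n}\subseteq\sC*t^{\leq-n}$. As $n$ is arbitrary, $\tau^{\leq0}X\in\overline\sC$.
\end{proof}

For the rest of this section $t=t_\G$, as in Theorem \ref{theo-main}.

\begin{Lem}\label{lem-fg}
An object $X\in\T$ has a cover with compact source if and only if $H^0(X)$ is finitely generated.
\end{Lem}
\begin{proof}
Necessity follows from Theorem \ref{theo-heart}. For sufficiency, that theorem gives an epimorphism $H^0(S)\to H^0(X)$ with $S\in\T^c\cap\T^{\leq0}$. By Lemma \ref{lem-control}(2), the composite
\[S\to H^0(S)\to H^0(X)\to(\tau^{\leq-1}X)[1]\]
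factors through some $Z\in\T^c\cap\T^{\leq-2}$. Let $S'$ be the cocone of $S\to Z$. Then $S'\in\T^c\cap\T^{\leq0}$ and $H^0(S')\simeq H^0(S)$. The map $S'\to H^0(X)$ lifts to $\tau^{\leq0}X$, and this gives a cover.
\end{proof}

\begin{Prop}\label{prop-heart}
Every object of $\cH\cap\T_c^-$ is finitely presented. If $t$ restricts to $\T_c^-$, then $\cH$ is locally coherent, and $\T_c^-$ consists of the bounded above objects with finitely presented cohomology.
\end{Prop}
\begin{proof}
For $X\in\cH\cap\T_c^-$, choose $S\to X$ with $S$ compact and cone in $\T^{\leq-2}$. Then $S\in\T^{\leq0}$ and $X\simeq H^0(S)$, which is finitely presented.

Suppose that $t$ restricts to $\T_c^-$. Then $\cH\cap\T_c^-$ is closed under kernels in $\cH$, since the kernel of $f$ is $H^{-1}(\cone f)$. In particular it is closed under summands. It contains $H^0(S)$ for all compact $S$. By Theorem \ref{theo-heart}, it is therefore the category of finitely presented objects. So $\cH$ is locally coherent, and objects of $\T_c^-$ have finitely presented cohomology.

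Conversely, let $X$ be bounded above with finitely presented cohomology. Each $\tau^{>n}X$ is a finite extension of objects of $\T_c^-$. By Lemma \ref{lem-control}(3),
\[X\in\T^{\leq n}*\T^c*\T^{\leq n}\subseteq\T^c*\T^{\leq n}\]
for every $n$, so $X\in\T_c^-$.
\end{proof}

We turn to co-$t$-structures.

\begin{Prop}\label{prop-cot}
Statement {\rm(2)} of Theorem \ref{theo-main} holds.
\end{Prop}
\begin{proof}
Put $\mathscr V=\T_c^-\cap\T^{\leq0}$. Suppose that $t=t_\M$ with $\M$ silting. By Lemma \ref{lem-facts}(1), we have $\bigcap_n\T^{\leq n}=0$ and $\Hom(\langle\M\rangle^{[0,\infty)},\mathscr V[1])=0$. By Lemma \ref{lem-facts}(2),
\[\T_c^-=\T^c*\mathscr V[1]=\langle\M\rangle^{[0,\infty)}*\langle\M\rangle^{(-\infty,-1]}*\mathscr V[1]=\langle\M\rangle^{[0,\infty)}*\mathscr V[1].\]
So $(\langle\M\rangle^{[0,\infty)},\mathscr V)$ is a co-$t$-structure. Its co-heart is $\M$, since $\T^c\cap\mathscr V=\langle\M\rangle^{(-\infty,0]}$.

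Conversely, let $(\mathscr W,\mathscr V)$ be a co-$t$-structure on $\T_c^-$, and assume $\bigcap_n\T^{\leq n}=0$. Each $W\in\mathscr W$ has a triangle $C\to W\to V[1]$ with $C$ compact and $V\in\mathscr V$. The second map is zero, so $W$ is compact. Hence the co-heart $\M$ is a presilting subcategory of $\T^c$.

Let $G=S_0\in\G$. Inductively choose triangles $M_n\to S_n\to S_{n+1}[1]$ with $M_n\in\mathscr W$ and $S_{n+1}\in\mathscr V$. Then $M_n\in\M$. The homotopy colimit of $S_0\to S_1[1]\to S_2[2]\to\cdots$ does not depend on the initial terms. So it lies in every $\T^{\leq n}$, and is zero. As $G$ is compact, some map $G\to S_n[n]$ vanishes. Thus $G$ is a summand of an object of $\M*\cdots*\M[n-1]$. It follows that $\M$ is silting and $t=t_\M$.
\end{proof}

For the counterexamples, let $k$ be a field. Let $B=k[x_1,x_2,\dots]$ be the dg algebra with zero differential and infinitely many variables, all of degree $-2$. Derived categories of non-positive dg algebras carry their standard $t$-structures, induced by the free module of rank one.

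\begin{Lem}\label{lem-B}
Let $Y\in\D(B)_c^-$ with $H^n(Y)\neq0$. Then $H^{n-2j}(Y)$ is infinite dimensional for every $j\geq1$.
\end{Lem}
\begin{proof}
Fix $j$. A sufficiently close compact approximation has the same cohomology in degrees $\geq n-2j$, so we may assume that $Y$ is compact. Then $Y$ is a summand of a finitely generated semifree dg module, whose differential involves only finitely many variables $x_1,\dots,x_r$. Hence $H^*(Y)$ embeds in a free module over $k[x_{r+1},x_{r+2},\dots]$. For $0\neq y\in H^n(Y)$, the elements $yx_i^j$ with $i>r$ are linearly independent.
\end{proof}

\begin{Prop}\label{prop-example}
Let $\Lambda$ be a finite dimensional local $k$-algebra with residue field $k$. Regard $k$ as a $\Lambda$-$B$-bimodule in degree zero, and put
\[A=\begin{pmatrix}\Lambda&k\\0&B\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \T=\D(A),\qquad \G=\{A\}.\]
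Then $\T_c^b=\thick(eA)\simeq\K^b(\projcat\Lambda)$. Condition {\rm(v)} holds and condition {\rm(i)} fails. If $\Lambda=k$, then {\rm(iv)} holds. If $\Lambda=k[\varepsilon]/(\varepsilon^2)$, then $\T_c^b$ has no bounded $t$-structure.
\end{Prop}
\begin{proof}
The object $eA$ is compact and bounded, with endomorphism dg algebra $\Lambda$. So $\K^b(\projcat\Lambda)\simeq\thick(eA)\subseteq\T_c^b$.

We have $Ae=\Lambda$ and $A/AeA=B$. Hence the functors $X\mapsto Xe$ and $X\mapsto X\Lotimes_AB$ preserve compact objects. They are right $t$-exact, so they also preserve the categories $(-)_c^-$. For $X\in\T_c^b$, the bimodule sequence $0\to Ae\otimes_\Lambda eA\to A\to B\to0$ gives a triangle
\[V\Lotimes_\Lambda eA\to X\to Y,\qquad V=Xe\in\D^b(\modcat\Lambda),\quad Y=X\Lotimes_AB\in\D(B)_c^-.\]
The first term has finite dimensional cohomology in each degree, and $X$ is bounded. Thus $H^n(Y)$ is finite dimensional for $n\ll0$, and Lemma \ref{lem-B} forces $Y=0$. Then $V\Lotimes_\Lambda k\simeq X(1-e)$ is bounded. So $V$ is perfect, and $X\in\thick(eA)$.

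Objects of $\thick(eA)$ have finite dimensional cohomology, which gives (v). Condition (i) fails because $H^0(A)$ is finite dimensional and $H^{-2}(A)$ is not. If $\Lambda=k$, every object of $\T_c^b$ is a finite sum of shifts of $eA\in\cH$, so (iv) holds.

Let $\Lambda=k[\varepsilon]/(\varepsilon^2)$. Suppose that a minimal complex $P\in\K^b(\projcat\Lambda)$ has extreme nonzero terms in degrees $p<q$. Any nonzero map $P^q\to\varepsilon P^p$ then defines a nonzero morphism $P\to P[p-q]$. Objects of a heart have no negative self-extensions. So the heart of a bounded $t$-structure would be $\add(\Lambda[i])$ for a single $i$. This category is not abelian, since $\varepsilon$ has no kernel in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
Proposition \ref{prop-cover} for $\sC=\T^c$ and Lemma \ref{lem-fg} give (i)$\Leftrightarrow$(iii). Proposition \ref{prop-heart} shows that (iii) implies (ii) and (iii$'$), and (ii) trivially implies (i). Under (iii$'$), the objects with finitely presented cohomology form a thick subcategory containing $\G$, so (i) holds.

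Truncations of bounded below objects are bounded below. Hence (iii) implies (iv), and also $\T^c\subseteq\T^{\leq0}*\T_c^b$. Under (iv), the map $\tau^{\leq0}X\to X$ gives (iv$'$), and the first assertion of Proposition \ref{prop-heart} gives (v). Under (iv$'$), apply Proposition \ref{prop-cover} to $\sC=\T_c^b$. Since $\overline\sC\subseteq\T_c^-$, the truncations of any $X\in\T_c^b$ lie in $\T_c^-$, and so in $\T_c^b$. Thus (iv) holds.

Assume (v) and $\T^c\subseteq\T^{\leq0}*\T_c^b$. After shifting, each compact $C$ has a triangle $Y\to C\to X$ with $Y\in\T^{\leq-1}$ and $X\in\T_c^b$. Then $H^0(C)\simeq H^0(X)$, and (i) follows.

Statements (1), (2) and (3) follow from Propositions \ref{prop-heart}, \ref{prop-cot} and \ref{prop-example}, respectively.
\end{proof}

In Corollary \ref{coro-ring} we have $\T_c^b=\K^{-,b}(\projcat\Lambda)\supseteq\T^c$. So (iv) is equivalent to (iii$'$), which proves the corollary.

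\section{Representability of homological functors}

From now on $R$ is a commutative noetherian ring, $\T$ is $R$-linear with coproducts and a compact generator $G$, and $t=t_G$. All functors are $R$-linear.

\begin{Def}[{\cite[Definition 1.25]{N26}, \cite[Definition 5.1]{N18}}]\label{def-approx}
The category $\T$ is called
\begin{enumerate}
\item \emph{locally finite} if each $\Hom(G,G[n])$ is finitely generated over $R$;
\item \emph{approximable} if, for some $a>0$, one has $\Hom(G,\T^{\leq-a})=0$ and $\T^{\leq0}\subseteq\sE*\T^{\leq-1}$, where $\sE$ consists of the summands of objects of $\big(\Add\bigoplus_{|i|\leq a}G[i]\big)^{*a}$;
\item \emph{coherent} if $\T_c^-=(\T_c^-\cap\T^{\leq h})*(\T_c^-\cap\T^{\geq0})$ for some $h\geq0$.
\end{enumerate}
\end{Def}

These conditions do not depend on $G$ \cite{N26,N18}. Suppose that $G$ is silting and (1) holds. Then (2) holds, because a right $\Add(G)$-approximation of $X\in\T^{\leq0}$ has cone in $\T^{\leq-1}$, and (3) holds by Theorem \ref{theo-main}. For a proper $R$-scheme $X$, the category $\D_{\rm qc}(X)$ satisfies (1)--(3), and its subcategory $\T_c^b$ is $\D^b({\sf coh}\,X)$ \cite{N26,N18}.

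We assume (1)--(3) and fix $a$, $\sE$ and $h$. The category $\T_c^b$ is essentially small, because its objects are truncations of compact objects.

\begin{Lem}\label{lem-basic}
\begin{enumerate}
\item For $C\in\T^c$, one has $\Hom(C,\T^{\leq-n})=0=\Hom(C,\T^{\geq n})$ for $n\gg0$.
\item $\Hom(X,Y)$ is finitely generated if $X\in\T^c$ and $Y\in\T_c^-$, or if $X\in\T_c^-$ and $Y\in\T_c^b$.
\item If $X$ is bounded above and $\Hom(G,X[i])=0$ for $|i|\geq b$, then $X\in\T^{\geq-b}\cap\T^{\leq b+a}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Statement (1) holds for $G$, hence on $\thick(G)$. In (2), replacing first $X$ and then $Y$ by a close compact approximation does not change $\Hom(X,Y)$. In (3), the lower bound is the definition of $\T^{\geq-b}$. If $X\in\T^{\leq m}$ with $m\geq b+a$, take a triangle $E\to X\to Y$ with $E\in\sE[-m]$ and $Y\in\T^{\leq m-1}$. Its first map vanishes, so $X\in\T^{\leq m-1}$. The upper bound follows by descending induction.
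\end{proof}

For a sequence $\mathbf r=(r_1,\dots,r_d)$ in $R$ and an object $X$, put $K_0=X$ and $K_j=\cone(r_j:K_{j-1}\to K_{j-1})$. The \emph{Koszul object} $X\kos=K_d$ is an iterated extension of objects $X[j]$ with $0\leq j\leq d$.

\begin{Lem}\label{lem-koszul}
Let $F$ be a homological functor to an $R$-linear abelian category. Then $F(X\kos)$ is killed by a power of the ideal $(\mathbf r)$. If $F$ takes values in $\modcat R$ and $F(X\kos)_\m=0$ for a maximal ideal $\m\supseteq(\mathbf r)$, then $F(X)_\m=0$.
\end{Lem}
\begin{proof}
Use induction on $j$, Nakayama's lemma and the exact sequences
\[0\to F(K_{j-1})/r_jF(K_{j-1})\to F(K_j)\to\ker\big(r_j\text{ on }F(K_{j-1}[1])\big)\to0.\qedhere\]
\end{proof}

The next lemma is a form of the approximation argument of Bondal--Van den Bergh \cite{BV} and Rouquier \cite[\S4]{Rou}. We give a short direct proof. Recall that a homological functor on an essentially small triangulated category is a filtered colimit of representable functors, and likewise for cohomological functors \cite[\S2]{Kr}.

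\begin{Lem}\label{lem-generate}
Let $\sC$ be an essentially small $R$-linear triangulated category with finitely generated Hom-modules, and let $F:\sC\to\modcat R$ be homological. For $P\in\sC$ and $l\geq1$, there are $C\in\sC$ and $c\in F(C)$ such that
\[\Hom(C,E)\to F(E),\qquad f\mapsto F(f)(c),\]
is surjective for all $E\in(\add P)^{*l}$.
\end{Lem}
\begin{proof}
Write $F=\colim_\alpha\Hom(C_\alpha,-)$ as a filtered colimit. For a family $(X_i)_{i\in I}$ in $\sC$, consider the natural map
\[\theta:\colim_\alpha\prod_i\Hom(C_\alpha,X_i)\longrightarrow\prod_iF(X_i).\]
Since $F(P)$ is finitely generated, $\Hom(C_\alpha,P)\to F(P)$ is onto for some $\alpha$. For each $\alpha$, the kernel of this map is finitely generated, so it is killed by a single transition map. Both properties pass, with the same indices, to all objects of $\add(P)$. Hence $\theta$ is bijective for families in $\add(P)$.

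Both sides of $\theta$ take families of triangles to long exact sequences. By the five lemma and induction on $l$, simultaneously for all $P$, the map $\theta$ is bijective for families in $(\add P)^{*l}$. Apply this to the family indexed by all pairs $(E,x)$, where $E$ runs over the isomorphism classes in $(\add P)^{*l}$ and $x\in F(E)$. A preimage of the tautological element $(x)_{(E,x)}$ is defined on one $C_\alpha$, which is the required $C$.
\end{proof}

\begin{Prop}\label{prop-bounded}
Let $u$ be a bounded $t$-structure on $\T_c^b$ whose heart $\A$ has a projective generator $Q$. If $F:\T_c^b\to\modcat R$ is a finite homological functor, then $F(\A[n])=0$ for $|n|\gg0$.
\end{Prop}
\begin{proof}
We have $\A\simeq\modcat\Gamma$, where $\Gamma=\End(Q)$ is module-finite over $R$. Write $F^n(X)=F(X[n])$ for $X\in\A$.

\emph{Step 1: a bound at each maximal ideal.} Let $\m=(r_1,\dots,r_d)$ be maximal. Only finitely many simple $\Gamma$-modules are killed by $\m$. Choose $N$ such that $F^n$ vanishes on them for $|n|\geq N$. For $X\in\A$, the $u$-cohomology of $X\kos$ lies in degrees $[-d,0]$ and is killed by a power of $\m$. Hence $F((X\kos)[n])=0$ for $|n|\geq N+d$. By Lemma \ref{lem-koszul},
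\begin{equation}\label{eq-local}
F^n(X)_\m=0\quad\text{for all $X\in\A$ and $|n|\geq N+d$.}
\end{equation}

\emph{Step 2: large positive $n$.} Choose $b>0$ with $F^n(Q)=0$ for $|n|\geq b$. An exact sequence $0\to\Omega X\to Q^p\to X\to0$ gives injections
\begin{equation}\label{eq-syzygy}
F^n(X)\hookrightarrow F^{n+1}(\Omega X)\qquad(|n|\geq b).
\end{equation}
For $n\geq b$ these can be iterated indefinitely. By \eqref{eq-local}, $F^n(X)$ vanishes at every maximal ideal. So $F^n=0$ for $n\geq b$.

\emph{Step 3: large negative $n$.} Fix $\m$. By \eqref{eq-local}, there is $n\leq-b$ with $F^j(X)_\m=0$ for all $j\leq n$ and $X\in\A$. Projective resolutions give
\[\A[n]\subseteq\add(Q[n])*\cdots*\add(Q[b-1])*\A[b],\]
and $F(\A[b])=0$ by Step 2. So Lemma \ref{lem-generate} provides $C\in\T_c^b$ and $c\in F(C)$ such that every element of every $F^n(X)$ is the image of $c$ under some map $C\to X[n]$.

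Such a map factors through $C'=\tau_u^{\geq-n}C$. This object is a finite extension of objects in $\A[j]$ with $j\leq n$, so $F(C')_\m=0$. Hence some $s_\m\notin\m$ kills the finitely generated module $F(C')$. It therefore kills the whole functor $F^n$ and, by \eqref{eq-syzygy}, every $F^j$ with $j\leq n$. Finitely many of the elements $s_\m$ generate the unit ideal. Thus $F^j=0$ for $j\ll0$.
\end{proof}

Compact objects need not be bounded, so we have to extend functors from $\T_c^b$ to $\T_c^-$. For $X\in\T_c^-$, call $p:X\to Z$ an \emph{$n$-truncation} if $Z\in\T_c^b$ and the cocone of $p$ lies in $\T^{\leq-n}$. By coherence, these exist for all $n$. Every map from $X$ to an object of $\T^{>-n}$ factors uniquely through $p$.

\begin{Lem}\label{lem-extend}
Let $F:\T_c^b\to\modcat R$ be homological and vanish on $\T_c^b\cap\T^{\leq-n}$. Then
\[\widetilde F(X)=\Nat\big(\Hom(X,-)|_{\T_c^b},F\big)\]
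defines a homological functor $\T_c^-\to\modcat R$ extending $F$. It sends $n$-truncations to isomorphisms, and in particular vanishes on $\T_c^-\cap\T^{\leq-n}$.
\end{Lem}
\begin{proof}
By Yoneda's lemma $\widetilde F$ extends $F$. Let $X\to Z_0$ be an $n$-truncation. Choose $n_i$-truncations $X\to Z_i$, with $n<n_1<n_2<\cdots$ and $Z_{i-1}\in\T^{>-n_i}$. They form a tower under $X$, and $\Hom(X,-)=\colim\Hom(Z_i,-)$ on $\T_c^b$. Hence $\widetilde F(X)=\lim F(Z_i)$. The cocone of $Z_i\to Z_{i-1}$ lies in $\T^{\leq-n}$, so all transition maps are bijective. Thus $\widetilde F(X)\simeq F(Z_0)$.

Let $X\to Y\to V$ be a triangle in $\T_c^-$. Choose an $n$-truncation $Y\to Y'$, and then an $n$-truncation $X\to X'$ through which $X\to Y'$ factors. The $3\times3$ lemma \cite[1.1.11]{BBD} completes this square to a morphism of triangles whose third component $V\to V'$ is also an $n$-truncation. So exactness of $\widetilde F$ follows from that of $F$.
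\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-rep}]
By Lemma \ref{lem-basic}, $\Hom(C,-)$ is bounded and has finitely generated values for every compact $C$. Let $C'$ be compact, and let $C'\to Z$ be an $n$-truncation with $n\gg0$. Lemma \ref{lem-extend} gives
\[\Nat\big(\Hom(C',-)|_{\T_c^b},\Hom(C,-)|_{\T_c^b}\big)\simeq\Hom(C,Z)\simeq\Hom(C,C').\]
This proves full faithfulness.

Let $F$ be bounded, and extend it to $\T_c^-$ by Lemma \ref{lem-extend}. Fix $n\geq1$ such that $F$ vanishes on the objects of $\T_c^-$ lying in $\T^{\leq-n}$ or $\T^{\geq n}$. Say that $x\in F(X)$ \emph{comes from} $E$ if it is in the image of $F(f)$ for some $f:E\to X$. Approximability gives
\[\T^{\leq h+n}\subseteq\sY*\T^{\leq-n},\qquad\text{where }\ \sY=\sE[-h-n]*\cdots*\sE[n-1].\]
By Lemma \ref{lem-control}(1), there are a compact $P$ and an integer $l$ such that $(\add P)^{*l}$ controls $\sY$.

We claim that every $x\in F(X)$, with $X\in\T_c^-$, comes from an object of $(\add P)^{*l}$. By coherence, $x$ comes from an object of $\T_c^-\cap\T^{\leq h+n}$. Approximating this object by a compact one, with cone in $\T^{\leq-n}$, we may assume that $X\in\T^c\cap\T^{\leq h+n}$. Take a triangle $Y\to X\to W$ with $Y\in\sY$ and $W\in\T^{\leq-n}$. The second map factors through some $Z\in\T^c\cap\T^{\leq-n}$. Let $X'\to X$ be the cocone of $X\to Z$. Since $F(Z)=0$, the element $x$ lies in the image of $F(X')$. The map $X'\to X$ factors through $Y$, and hence through an object of $(\add P)^{*l}$. This proves the claim.

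By the claim and Lemma \ref{lem-generate} for $\sC=\T^c$, there are $C\in\T^c$ and $c\in F(C)$ inducing an epimorphism $\Hom(C,-)\to F$ on $\T_c^-$. Write $gc$ for $F(g)(c)$. We observe:
\begin{equation}\label{eq-flat}
\text{if $g:C\to X$ and $gc=0$, there is $e_g\in\End(C)$ with $e_gc=c$ and $ge_g=0$.}
\end{equation}
Indeed, $c$ lifts along the cocone $v:X'\to C$ of $g$. The lift equals $wc$ for some $w:C\to X'$, and we take $e_g=vw$.

Let $f_1,\dots,f_p$ generate the $R$-module $I=\{f\in\End(C)\mid fc=0\}$. Applying \eqref{eq-flat} to $(f_i):C\to C^p$ gives $e\in\End(C)$ with $ec=c$ and $Ie=0$. Since $1-e\in I$, the endomorphism $e$ is idempotent. If $gc=0$, then $1-e_g\in I$, so $ge=ge_ge=0$. Conversely, $ge=0$ implies $gc=gec=0$. Idempotents split in $\T^c$, so $F$ is represented by the image of $e$.

Finally, let $M$ be silting. By Theorem \ref{theo-main} and Lemma \ref{lem-facts}(1), $t_M$ restricts to a bounded $t$-structure on $\T_c^b$ with heart $\modcat{\End(M)}$. By Proposition \ref{prop-bounded}, every finite functor is bounded with respect to $t_M$, and hence with respect to $t_G$.
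\end{proof}

\section{ST correspondences}

We keep the assumptions of Section 4 and treat two cases together.
\begin{enumerate}
\item[(I)] $\sD=\T_c^b$, and $\mathbf r$ is the empty sequence.
\item[(II)] $R$ is complete semilocal, $\sD=\Tfl$, and $\mathbf r=(r_1,\dots,r_d)$ generates the Jacobson radical $J$ of $R$.
\end{enumerate}
In both cases, Lemma \ref{lem-koszul} shows that for $X\in\T_c^b$ and $C\in\T^c$,
\begin{equation}\label{eq-nakayama}
X\kos\in\sD,\qquad\text{and}\qquad\Hom(C,X\kos)=0\ \Longrightarrow\ \Hom(C,X)=0.
\end{equation}

\begin{Lem}\label{lem-injective}
For a silting object $M$, the $t$-structure $t_M$ restricts to a bounded $t$-structure $u_M$ on $\sD$. Its heart has a projective generator in case {\rm(I)}, and is a length category with finitely many simple objects in case {\rm(II)}. Moreover, $M\geq M'$ if and only if $u_M^{\leq0}\supseteq u_{M'}^{\leq0}$.
\end{Lem}
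\begin{proof}
As noted above, $t_M$ restricts to $\T_c^b$ with heart $\modcat{\End(M)}$. The objects of $\Tfl$ are those whose $t_M$-cohomology modules have finite length. This gives the first two assertions.

The relation $M\geq M'$ means that $M'\in\T_M^{\leq0}$, and so implies $u_M^{\leq0}\supseteq u_{M'}^{\leq0}$. Conversely, assume this inclusion. Take a $t_{M'}$-truncation triangle $W\to M'\to Z$ with $Z\in\T_c^b\cap\T_{M'}^{\leq0}$, in so low a degree that $W\in\T_M^{\leq0}$. Then $Z\kos\in u_{M'}^{\leq0}\subseteq\T_M^{\leq0}$. By \eqref{eq-nakayama}, we get $Z\in\T_M^{\leq0}$, and hence $M'\in\T_M^{\leq0}$.
\end{proof}

Call a bounded $t$-structure $u$ on $\sD$ \emph{$N$-intermediate}, for $N\geq0$, if its heart lies in $\T^{\geq-N}\cap\T^{\leq N}$. Then $u^{\leq0}\subseteq\T^{\leq N}$ and $u^{\geq0}\subseteq\T^{\geq-N}$. Taking orthogonals gives
\begin{equation}\label{eq-intermediate}
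H_u^0(X)=0\quad\text{if $X\in\sD$ lies in $\T^{\leq-N-1}$ or in $\T^{\geq N+1}$.}
\end{equation}

\begin{Lem}\label{lem-criterion}
Let $u$ be $N$-intermediate. Let $M$ be a compact object such that, for $X\in\sD$, one has $\Hom(M,X)=0$ if and only if $H_u^0(X)=0$. Then $M$ is silting and $u=u_M$.
\end{Lem}
\begin{proof}
An object $X\in\sD$ lies in $u^{\leq0}$, respectively $u^{\geq0}$, exactly when $\Hom(M,X[n])=0$ for all $n>0$, respectively $n<0$. So it suffices to show that $M$ is silting. Choose $m>N$ with $\Hom(M\oplus G,\T^{\leq-m})=0$. For an $m$-truncation $Y\to Z$ of a compact object $Y$, we have
\begin{equation}\label{eq-compare}
\Hom(M\oplus G,Y[n])\simeq\Hom(M\oplus G,Z[n])\qquad(n\geq0).
\end{equation}

First take $Y=M$. As $u^{\geq1}\subseteq\T^{>-m}$, we get $\Hom(Z,u^{\geq1})\simeq\Hom(M,u^{\geq1})=0$. The same vanishing holds for $Z[j]$ with $j\geq0$, so $Z\kos\in u^{\leq0}$. By \eqref{eq-nakayama} and \eqref{eq-compare}, $\Hom(M,M[n])=0$ for $n>0$.

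Next let $Y$ be any compact object with $\Hom(M,Y[n])=0$ for all $n>0$. The same holds for $Z$ and for $Z\kos$, so $Z\kos\in u^{\leq0}\subseteq\T^{\leq N}$. Hence $\Hom(G,(Z\kos)[N+a])=0$. By \eqref{eq-nakayama} and \eqref{eq-compare},
\begin{equation}\label{eq-vanish}
\Hom(G,Y[N+a])=0.
\end{equation}

Suppose that $X$ is compact and $\Hom(M,X[n])=0$ for $n>b$. By local finiteness, $X$ has a right $\add(M[-b])$-approximation. Since $M$ is presilting, its cone satisfies the same vanishing for $n>b-1$. Starting from $X=G$ and iterating, we obtain a triangle $E\to G\to Y[N+a]$ with $E\in\thick(M)$ and $Y$ as in the previous paragraph. Its second map is zero by \eqref{eq-vanish}. So $G\in\thick(M)$.
\end{proof}

We find $M$ by representing a functor built from $H_u^0$. For large silting objects, this idea is used together with Brown representability in \cite{NSZ}.

\begin{Prop}\label{prop-I}
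In case {\rm(I)}, a bounded $t$-structure $u$ whose heart has a projective generator $Q$ is of the form $u_M$.
\end{Prop}
\begin{proof}
Apply Proposition \ref{prop-bounded} to the finite functor $\Hom(G,-)$. Together with Lemma \ref{lem-basic}(3), it shows that $u$ is $N$-intermediate for some $N$. By \eqref{eq-intermediate}, the homological functor $\Hom(Q,H_u^0(-))$ is bounded. By Theorem \ref{theo-rep} it is represented by a compact object $M$, and Lemma \ref{lem-criterion} applies.
\end{proof}

\begin{Prop}\label{prop-II}
In case {\rm(II)}, a bounded $t$-structure $u$ whose heart $\A$ is a length category with finitely many simple objects $L_1,\dots,L_s$ is of the form $u_M$.
\end{Prop}
\begin{proof}
Every object of $\A$ is an iterated extension of the $L_i$, so $u$ is $N$-intermediate for some $N$. For $X\in\T_c^b$ and $Y\in\sD$, the module $\Hom(X,Y)$ has finite length, since $X$ may be replaced by a compact approximation.

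By \cite{Gab}, $\A$ is the category of finite length objects of a Grothendieck category. Let $I$ be the injective envelope of $\bigoplus L_i$ there. The functor $\Phi_0=\Hom(H_u^0(-),I)$ is cohomological on $\sD$, and $\Phi_0(L_i)=\End(L_i)$. So $\Phi_0(X)$ has finite length, and it vanishes exactly when $H_u^0(X)=0$.

Write $\Phi_0=\colim\Hom(-,Y_\alpha)$ as a filtered colimit with $Y_\alpha\in\sD$. The same formula defines a cohomological functor $\Phi$ on $\T_c^b$, whose values are $J$-power torsion modules. Such a module is an essential extension of its socle. It is therefore artinian if its socle is artinian, and zero if its socle is zero.

Let $X\in\T_c^b$, and let $K_0=X,\dots,K_d=X\kos$ be as in Section 4. The exact sequence
\[\Phi(K_j)\to\Phi(K_{j-1})\xrightarrow{\ r_j\ }\Phi(K_{j-1})\]
shows that the socle of $\Phi(K_{j-1})$ is a subquotient of $\Phi(K_j)$. By descending induction, $\Phi(X)$ is artinian, and it vanishes if $\Phi_0(X\kos)=0$. By \eqref{eq-intermediate}, this happens when $X$ lies in $\T^{\leq-N-1}$ or in $\T^{\geq N+d+1}$.

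Since $R$ is complete, Matlis duality is exact and faithful and takes artinian modules to finitely generated ones. So the Matlis dual of $\Phi$ is a bounded homological functor $\T_c^b\to\modcat R$. By Theorem \ref{theo-rep} it is represented by a compact object $M$, which satisfies the hypothesis of Lemma \ref{lem-criterion}.
\end{proof}

We now recall mutations \cite{AI,KY}. Let $M=M_1\oplus M_2$ be silting, and take a triangle $M_1\to E\to M_1^*$ whose first map is a left $\add(M_2)$-approximation. The \emph{left mutation} $M^*=M_1^*\oplus M_2$ is silting, and $M\geq M^*\geq M[1]$ \cite[\S2]{AI}. Bounded co-$t$-structures are mutated through their co-hearts. A $t$-structure is mutated by tilting at a torsion pair $(\cE,\cF)$ of its heart, the new heart being $\cF[1]*\cE$.

In case (II), $\T^c$ is Krull--Schmidt. Take $M$ basic and $M_1$ indecomposable. Number the simple objects $L_1,\dots,L_s$ of the heart of $u_M$ so that $\Hom(M_1,L_1)\neq0$. The left mutation of this collection consists of $L_1[1]$ and the cones of the minimal left approximations of the $L_j[-1]$, $j\neq1$, by the extension closure of $L_1$.

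\begin{Lem}\label{lem-mutation}
Let $\A$ be the heart of $u_M$. Then $u_{M^*}$ is the tilt of $u_M$ at the torsion pair with torsion-free class $\cF=\{X\in\A\mid\Hom(M_2,X)=0\}$. In the situation of the last paragraph, the simple objects of its heart $\A^*$ form the left mutation of $\{L_1,\dots,L_s\}$.
\end{Lem}
\begin{proof}
We have $u_M^{\leq-1}\subseteq u_{M^*}^{\leq0}\subseteq u_M^{\leq0}$. By \cite[Lemma 1.1.2]{Pol}, $u_{M^*}$ is therefore the tilt at a torsion pair $(\cE,\cF)$ with $\cF=\A\cap u_{M^*}^{\geq1}$. For $X\in\A$, we have $\Hom(M^*,X[n])=0$ for $n<0$, and $\Hom(M_1^*,X)$ embeds in $\Hom(E,X)$. So $X\in\cF$ if and only if $\Hom(M_2,X)=0$.

For the second assertion, $\cF$ is the extension closure of $L_1$. The length category $\A^*$ has $s$ simple objects, since $s$ is the rank of $K_0(\sD)$. As $(\cF[1],\cE)$ is a torsion pair in $\A^*$, each simple object is isomorphic to $L_1[1]$ or lies in $\cE$. A simple quotient of $L_1[1]$ lies in $\cF[1]$, and $\End(L_1)$ is a division ring. So $L_1[1]$ is itself simple.

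Let $Y\in\cE$ be simple in $\A^*$. Choose an exact sequence $0\to K\to Y\to L_j\to0$ in $\A$; necessarily $j\neq1$. If $K'$ is the torsion part of $K$, then $0\to K'\to Y\to Y/K'\to0$ has all terms in $\cE$, and so is exact in $\A^*$. Hence $K'=0$, that is, $K\in\cF$. Since $\Hom(Y,\cF)=0=\Hom(Y,\cF[1])$, the map $L_j[-1]\to K$ induces bijections $\Hom(K,L)\to\Hom(L_j[-1],L)$ for all $L\in\cF$. It is thus a minimal left $\cF$-approximation, with cone $Y$. In particular $j$ determines $Y$. By counting, every $j\neq1$ occurs.
\end{proof}

The dual argument applies to right mutations, with $\{X\in\A\mid\Hom(M_2,X)=0\}$ as the torsion class.

\begin{proof}[Proof of Theorem \ref{theo-ST}]
Lemma \ref{lem-facts} identifies (1) with (2), and (4) with (5). By Lemma \ref{lem-injective}, $M\mapsto u_M$ is an order embedding of (1) into (3) in case (I), and into (4) in case (II). These maps are surjective by Propositions \ref{prop-I} and \ref{prop-II}. Compatibility with mutations is Lemma \ref{lem-mutation} and its dual.
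\end{proof}

Corollary \ref{coro-ST} is the case $\T=\D(\Modcat\Lambda)$ or $\T=\D_{\rm qc}(X)$. If a silting object exists, then in case (II) the group $K_0(\Tfl)$ has finite rank. Every length heart then has finitely many simple objects, so over a field we recover the formulation of \cite{HL}.

We close with three examples in which the correspondences fail.

\medskip\noindent
\textbf{Without local finiteness.} Let $k\subset k'$ be an infinite field extension, and let $\Lambda=\left(\begin{smallmatrix}k&k'\\0&k'\end{smallmatrix}\right)$. This ring is right artinian and hereditary. Its indecomposable projective modules satisfy $\End(P_1)=k$, $\Hom(P_1,P_2)=0$ and $\Hom(P_2,P_1)=k'$. So $\{P_1,P_2[2]\}$ is a simple-minded collection in $\D^b(\modcat\Lambda)$. Its heart is semisimple, and in particular has a projective generator. Suppose that its $t$-structure were induced by a silting object $M$. By Theorem \ref{theo-main}, the heart would be $\modcat{\End(M)}$, so $\End(M)$ would be semisimple. Then $\bigoplus_n\Hom(M,P_1[n])$ would be a simple $\End(M)$-module, finite dimensional over its endomorphism ring $k$. Hence $\Hom(C,P_1)$ would be finite dimensional over $k$ for all $C\in\thick(M)$. This fails for $C=P_2$.

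\medskip\noindent
\textbf{Without approximability.} Let $\T\subseteq\D(\Modcat{k[x]})$ consist of the complexes with $x$-power torsion cohomology, and take $R=k$ and $G=k$. This category is locally finite and coherent, and $\{k\}$ is a simple-minded collection in $\T_c^b=\T^c$. But $\Hom(C,C[1])\neq0$ for every nonzero compact $C$, so there is no silting object.

\medskip\noindent
\textbf{Without completeness, for (4) and (5).} Let $R=\Z_{(5)}$ and $\T=\D(\Modcat\Lambda)$, where $\Lambda=R[\sqrt{-1}]$. This is a principal ideal domain with two simple modules $L_1$ and $L_2$. Its perfect silting complexes are the shifts of the nonzero free modules of finite rank. None of them corresponds to the simple-minded collection $\{L_1,L_2[1]\}$ in $\Tfl$.

\begin{thebibliography}{99}
\bibitem{AMY} T.~Adachi, Y.~Mizuno and D.~Yang. Discreteness of silting objects and $t$-structures in triangulated categories. \emph{Proc. Lond. Math. Soc. (3)}, 118:1--42, 2019.
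\bibitem{AI} T.~Aihara and O.~Iyama. Silting mutation in triangulated categories. \emph{J. Lond. Math. Soc. (2)}, 85:633--668, 2012.
\bibitem{AJS} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez and M.~J. Souto Salorio. Construction of $t$-structures and equivalences of derived categories. \emph{Trans. Amer. Math. Soc.}, 355:2523--2543, 2003.
\bibitem{BBD} A.~A. Beilinson, J.~Bernstein and P.~Deligne. Faisceaux pervers. \emph{Ast\'erisque}, 100, 1982.
\bibitem{BR} A.~Beligiannis and I.~Reiten. Homological and homotopical aspects of torsion theories. \emph{Mem. Amer. Math. Soc.}, 883, 2007.
\bibitem{BV} A.~Bondal and M.~Van den Bergh. Generators and representability of functors in commutative and noncommutative geometry. \emph{Mosc. Math. J.}, 3:1--36, 2003.
\bibitem{Bon} M.~V. Bondarko. Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general). \emph{J. K-Theory}, 6:387--504, 2010.
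\bibitem{Bonf} L.~Bonfert. Derived projective covers and Koszul duality of simple-minded and silting collections. arXiv:2309.00554.
\bibitem{CHNS} A.~Canonaco, C.~Haesemeyer, A.~Neeman and P.~Stellari. The passage among the subcategories of weakly approximable triangulated categories. arXiv:2402.04605.
\bibitem{CSZ} X.~Chen, Y.~Sun and Y.~Zhang. Triangulated categories with a compact silting object, Brown--Comenetz duality and Brown representability theorems. arXiv:2602.14383.
\bibitem{Chen} X.-W. Chen. Representability and autoequivalence groups. arXiv:1810.00332.
\bibitem{F23} R.~Fushimi. The correspondence between silting objects and $t$-structures for non-positive dg algebras. arXiv:2312.17597.
\bibitem{F26} R.~Fushimi. Silting theory and derived base change. arXiv:2603.18790.
\bibitem{Gab} P.~Gabriel. Des cat\'egories ab\'eliennes. \emph{Bull. Soc. Math. France}, 90:323--448, 1962.
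\bibitem{HKM} M.~Hoshino, Y.~Kato and J.-I. Miyachi. On $t$-structures and torsion theories induced by compact objects. \emph{J. Pure Appl. Algebra}, 167:15--35, 2002.
\bibitem{HL} W.~Hu and Z.~Liu. Metrics on triangulated categories and restrictions of (co)-$t$-structures. arXiv:2604.26199.
\bibitem{KN} B.~Keller and P.~Nicol\'as. Weight structures and simple dg modules for positive dg algebras. \emph{Int. Math. Res. Not.}, (5):1028--1078, 2013.
\bibitem{KY} S.~Koenig and D.~Yang. Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras. \emph{Doc. Math.}, 19:403--438, 2014.
\bibitem{Kr} H.~Krause. Smashing subcategories and the telescope conjecture---an algebraic approach. \emph{Invent. Math.}, 139:99--133, 2000.
\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. Preprint, 2017.
\bibitem{SAG} J.~Lurie. \emph{Spectral Algebraic Geometry}. Preprint, 2018.
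\bibitem{MZ} F.~Marks and A.~Zvonareva. Lifting and restricting t-structures. \emph{Bull. Lond. Math. Soc.}, 55:640--657, 2023.
\bibitem{MSSS} O.~Mendoza Hern\'andez, E.~C. S\'aenz Valadez, V.~Santiago Vargas and M.~J. Souto Salorio. Auslander--Buchweitz context and co-$t$-structures. \emph{Appl. Categ. Structures}, 21:417--440, 2013.
\bibitem{N18} A.~Neeman. The categories $\mathcal T^c$ and $\mathcal T^b_c$ determine each other. arXiv:1806.06471.
\bibitem{N21} A.~Neeman. Strong generators in $\mathbf D^{\rm perf}(X)$ and $\mathbf D^b_{\rm coh}(X)$. \emph{Ann. of Math. (2)}, 193:689--732, 2021.
\bibitem{N26} A.~Neeman. Triangulated categories with a single compact generator and two Brown representability theorems. \emph{Invent. Math.}, 244:531--616, 2026.
\bibitem{NSZ} P.~Nicol\'as, M.~Saor\'in and A.~Zvonareva. Silting theory in triangulated categories with coproducts. arXiv:1512.04700.
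\bibitem{Pol} A.~Polishchuk. Constant families of $t$-structures on derived categories of coherent sheaves. \emph{Mosc. Math. J.}, 7:109--134, 2007.
\bibitem{Ros} G.~Rossanigo. Kernel theorems for rigidly-compactly generated $\infty$-categories. arXiv:2606.10553.
\bibitem{Rou} R.~Rouquier. Dimensions of triangulated categories. \emph{J. K-Theory}, 1:193--256, 2008.
\bibitem{Sao} M.~Saor\'in. On locally coherent hearts. arXiv:1605.02658.
\bibitem{SS} M.~Saor\'in and J.~\v{S}\v{t}ov\'i\v{c}ek. $t$-Structures with Grothendieck hearts via functor categories. arXiv:2003.01401.
\bibitem{SY} H.~Su and D.~Yang. From simple-minded collections to silting objects via Koszul duality. \emph{Algebr. Represent. Theory}, 22:219--238, 2019.
\end{thebibliography}
\end{document}
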